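\documentclass[12pt]{amsart}
\usepackage[a4paper,textwidth=450pt,textheight=675pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\DS}{\mathbb D^S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\pt}{\mathbf p}
\newcommand{\dd}{\mathsf d}
\newcommand{\chH}{\mathrm{ch}^{\mathrm H}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\newcommand{\sEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\td}{\mathrm{td}}
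\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Virasoro constraints for K3 surfaces and the Atiyah class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang proved the Virasoro constraints for moduli spaces of stable sheaves of
positive rank on a K3 surface by transporting Moreira's constraints for Hilbert
schemes along Markman's monodromy operators. We give a short direct proof which
uses neither. Powers of the Atiyah class define vector fields on the shifted
tangent bundle of the moduli space, and each constraint says that a divergence
integrates to zero. The inputs are the formal properties of the Atiyah class,
the Kodaira--Spencer isomorphism and Grothendieck--Riemann--Roch.
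\end{abstract}

\maketitle

\section{Introduction}

Virasoro constraints are universal linear relations among descendent integrals.
They were conjectured for Gromov--Witten invariants in \cite{EHX} and reached
sheaf theory through the GW/PT correspondence \cite{MOOP}. This paper gives a
new proof of the constraints for sheaves of positive rank on a K3 surface.

\subsection{Virasoro constraints for sheaves on surfaces}
The first case to be settled was that of Hilbert schemes of points on toric
surfaces, which was deduced in \cite{MOOP} from Gromov--Witten theory. Moreira
\cite{Mor} passed from there to all surfaces with $H^1(S)=0$ by a universality
argument. Van Bree \cite{vB} formulated the constraints in higher rank, and
Bojko, Lim and Moreira \cite{BLM} proved them for surfaces with only
$(p,p)$-cohomology, by wall-crossing to rank one. The input from Gromov--Witten
theory can now be replaced by wall-crossing for quivers \cite{Boj,LM}.

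K3 surfaces are not covered by \cite{BLM}. They were treated by Wang \cite{Wang},
whose main theorem is Theorem \ref{main} below. That proof uses Markman's
monodromy operators \cite{Mar}, through Oberdieck's universality theorem
\cite{Ob}, to turn the integrals into integrals over a Hilbert scheme, and then
applies \cite{Mor}. Two-dimensional moduli spaces need a separate calculation.
We know of no other proof.

\subsection{The constraints as integration by parts}
The model for our argument is the classical derivation of the Virasoro
constraints for matrix integrals, as in \cite{MM}. On the space of square
matrices $x$, the vector field $x^{k+1}$ sends $\tr x^i$ to $i\tr x^{i+k}$ and
has divergence $\sum_{i+j=k}\tr x^i\tr x^j$. The constraints follow by
integrating by parts.

On a moduli space $M$ of sheaves, the part of the matrix $x$ is played by the
normalised Atiyah class $a$ of the universal sheaf along $M$. Differential forms
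are the polynomial functions on $T_M[-1]$, the Kodaira--Spencer map identifies
$T_M[-1]$ with a complex of traceless endomorphisms, and $a$ is the tautological
linear function. The traceless part $X_k$ of $a^{k+1}$ is thus a vector field.
We show that the realization $\xi$ of descendents takes the Virasoro operator
$\cL_k$ to a divergence:
\[
\xi(\cL_kD)=\dv\bigl(\xi(D)\,X_k\bigr).
\]
A divergence has no component in top degree, simply because
$\Omega_M^{\dim M+1}=0$. This proves the theorem on $M$ itself, for all ranks and
dimensions at once. No previously known case of the constraints is used.

Several ingredients have earlier sources. The view of $T_M[-1]$ as a Lie algebra
on which forms are functions is due to Kapranov \cite{Kap}, and was developed by
Markarian \cite{Mkr}. Lemma \ref{trace} is a version in families of the Cardy
condition \cite{CW}. That the obstruction theory dictates the shape of the
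operators was observed in \cite{BLM}. For quivers, Lim and Moreira \cite{LM}
deduced from the constraints that the derivations $R_k$ descend to cohomology; we
go in the opposite direction, and construct derivations of cohomology first. On
the Gromov--Witten side, the recent preprint \cite{LW} proposes a proof of the
Virasoro conjecture which also works with Kodaira--Spencer maps and traces in
Hodge cohomology. We use nothing from it.

Section \ref{sec:vir} defines the operators and states the theorem. Section
\ref{sec:atiyah} expresses the descendents and the operator $T_k$ through the
Atiyah class. Section \ref{sec:proof} contains the proof. The further results of
\cite{Wang}, on rank zero and on negative Virasoro operators, are not discussed.

\section{Virasoro constraints}\label{sec:vir}

Let $S$ be a non-singular projective K3 surface over $\C$, with point class
$\pt$. Let $v$ be a Mukai vector of rank $r\geq1$, and let $H$ be a polarisation
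for which all semistable sheaves with Mukai vector $v$ are stable. The moduli
space $M=M_H(v)$ is smooth and projective \cite{Muk,HL}. Let $\cF$ be a universal
sheaf on $M\times S$, possibly twisted by a Brauer class of $M$. We write $\pi$
for the projection which forgets the factor $S$, and $\int_S$ for push-forward
along $\pi$ in cohomology.

The rational K-theory class $\overline\cF=\cF\otimes(\det\cF)^{-1/r}$ has Chern
character
\[
\ch(\overline\cF)=\ch(\cF)\,e^{-c_1(\cF)/r}.
\]
This is the $r$-th root, with constant term $r$, of
$\ch(\cF^{\otimes r}\otimes\det\cF^{-1})$, where the tensor power is derived. The
latter description also defines $\ch(\overline\cF)$ when $\cF$ is twisted.

Let $\DS$ be the commutative $\C$-algebra generated by symbols $\chH_i(\gamma)$,
for $i\geq0$, which are linear in $\gamma\in H^*(S,\C)$. We put
$\chH_{-1}(\gamma)=0$. The geometric realization is the algebra homomorphism
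$\xi=\xi_{\overline\cF}:\DS\to H^*(M,\C)$ with
\[
\xi\bigl(\chH_i(\gamma)\bigr)=\int_S\ch_{i+2-p}(\overline\cF)\,\gamma
\qquad\text{for }\gamma\in H^{p,q}(S).
\]
For $k\geq-1$ there are three operators on $\DS$.

$\bullet$ $R_k$ is the derivation with
$R_k\chH_i(\gamma)=i(i+1)\cdots(i+k)\,\chH_{i+k}(\gamma)$, where the product is
$1$ if $k=-1$.

$\bullet$ Write $\Delta_*\td_S=\sum_s\gamma_s^L\otimes\gamma_s^R$ in
$H^*(S\times S)$, with $\gamma^L_s\in H^{p_s,q_s}(S)$. Then $T_k$ is
multiplication by the element
\[
T_k=\sum_{i+j=k}\sum_s(-1)^{2-p_s}\,i!\,j!\,\chH_i(\gamma_s^L)\,\chH_j(\gamma_s^R).
\]

$\bullet$ Let $\delta_1=1$ and $\delta_2\in H^{0,2}(S)$ be a basis of
$H^{0,*}(S)$, and let $\delta_1^\vee=\pt$ and $\delta_2^\vee\in H^{2,0}(S)$ be the
dual basis of $H^{2,*}(S)$. The $\delta_t\otimes\delta_t^\vee$ are the K\"unneth
components of the diagonal whose left factor has type $(0,*)$. Let
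$R_{-1}[\alpha]$ be the derivation with
$R_{-1}[\alpha]\chH_i(\gamma)=\chH_{i-1}(\alpha\gamma)$. Then
\[
S_kD=-\frac{(k+1)!}{r}\sum_tR_{-1}[\delta_t]\bigl(\chH_{k+1}(\delta_t^\vee)\,D\bigr).
\]

The Virasoro operator is $\cL_k=R_k+T_k+S_k$.

\begin{theorem}[{\cite[Theorem 2.2]{Wang}}]\label{main}
For all $k\geq-1$ and all $D\in\DS$,
\[
\int_{M_H(v)}\xi_{\overline\cF}(\cL_kD)=0.
\]
\end{theorem}

Expanding $S_k$ by the Leibniz rule and using $\sum_t\delta_t\delta_t^\vee=2\pt$,
we can write $\cL_kD=R_k'D+T_k'\cdot D$, with a derivation $R'_k$ and an element
$T'_k\in\DS$ given by
\begin{equation}\label{split}
\begin{aligned}
R_k'&=R_k-\frac{(k+1)!}{r}\sum_t\chH_{k+1}(\delta_t^\vee)\,R_{-1}[\delta_t],\\
T_k'&=T_k-\frac{2\,(k+1)!}{r}\,\chH_k(\pt).
\end{aligned}
\end{equation}
These will be realized as a vector field and its divergence.

\section{The Atiyah class}\label{sec:atiyah}

\subsection{Conventions}
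Let $Y$ be a smooth projective variety. Tensor products, $\sHom$ and pull-backs
are derived. The category $D^b(Y)$ is symmetric monoidal, with the Koszul sign
rule, and every object $V$ has a dual. The trace $\sEnd(V)=V^\vee\otimes V\to\cO_Y$
is the evaluation map. It sends the identity to the rank of $V$, and the trace of
a block matrix is the sum of the traces of its diagonal blocks.

Consider the commutative algebra
$\Lambda_Y=\Sym(\Omega_Y[1])=\bigoplus_p\Omega^p_Y[p]$ in $D^b(Y)$. We call $p$
the \emph{form degree}. For $V\in D^b(Y)$ put
\[
A_Y(V)=\bigoplus_{n\text{ even}}H^n(Y,\Lambda_Y\otimes V).
\]
By Hodge theory $A_Y:=A_Y(\cO_Y)$ is the ring $H^{\mathrm{even}}(Y,\C)$, and
$H^{p,q}(Y)$ has form degree $p$. A morphism $V\to W$ of even degree induces an
$A_Y$-linear map $A_Y(V)\to A_Y(W)$. A pairing $V\otimes W\to U$ induces an
$A_Y$-bilinear map $A_Y(V)\times A_Y(W)\to A_Y(U)$. Since only classes of even
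degree occur, no signs arise when we compute with these maps.

The Atiyah class of $G\in D^b(Y)$ is an element
\[
\at_G\in\Hom(G,G\otimes\Omega_Y[1])\subset A_Y(\sEnd\,G).
\]
We scale it by the universal non-zero constant which makes it equal to $c_1$ for
line bundles. On a product $B\times S$ it splits as $\at_G=\at_G^B+\at_G^S$,
according to $\Omega_{B\times S}=\Omega_B\boxplus\Omega_S$. We use three standard
properties; see \cite{Ill}, \cite[\S10.1]{HL} and \cite{Mkr}.
\begin{enumerate}
\item[(A1)] The Atiyah class is natural in $G$, is compatible with pull-back, and
satisfies $\at_{G\otimes G'}=\at_G\otimes1+1\otimes\at_{G'}$. On $\sHom(G,G')$ it
is post-composition with $\at_{G'}$ minus pre-composition with $\at_G$.
\item[(A2)] $\ch(G)=\tr\exp(\at_G)$.
\item[(A3)] For $G\in D^b(B\times S)$ we have $R\pi_*(\at^B_G)=\at_{R\pi_*G}$.
\end{enumerate}
To see (A3), recall that the Atiyah class on $B$ is the natural transformation
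defined by the extension of Fourier--Mukai kernels
\[
0\to\Delta_*\Omega_B\to\cO_{B\times B}/I_\Delta^2\to\cO_\Delta\to0.
\]
The component $\at^B$ is defined by the same kernels, acting on the first factor
of $B\times S$. This action commutes with $R\pi_*$ by flat base change and the
projection formula.

\subsection{Descendents as traces}\label{sec:traces}
In this subsection $M$ may be any smooth projective variety, and $\cF$ any
untwisted perfect complex of rank $r$ on $M\times S$. Put
\[
\cE=\sEnd(\cF),\qquad\fg=R\pi_*\cE.
\]
Then $\fg$ is an associative algebra in $D^b(M)$. By the projection formula,
$A_M(\fg)$ is the subring of $A_{M\times S}(\cE)$ of elements of form degree zero
along $S$. We keep the symbol $\tr$ for the trace on $\cE$, and write $\Tr$ for
the trace on endomorphisms of complexes on $M$ or $M\times M$.

Remove the trace from the Atiyah class and split it into its components along $M$
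and along $S$:
\[
\at_\cF-\tfrac1r\tr(\at_\cF)\,\id=a+b.
\]
Thus $a\in H^0(M,\Omega_M[1]\otimes\fg)\subset A_M(\fg)$, and $b$ has form degree
zero along $M$. For $\gamma\in H^*(S,\C)$ let $\tau_\gamma$ be the composite
\[
\fg\xrightarrow{\ \cdot\,e^b\ }R\pi_*(\cE\otimes\Lambda_S)\xrightarrow{\ \tr\ }
\cO_M\otimes H^*(S,\C)\xrightarrow{\ \int_S(\,\cdot\,)\gamma\ }\cO_M .
\]
It is a sum of morphisms of even degree in $D^b(M)$, and on $A_M(\fg)$ it induces
the map $\tau_\gamma(x)=\int_S\tr(xe^b)\,\gamma$.

\begin{lemma}\label{desc}
We have $\ch(\overline\cF)=\tr(e^ae^b)$ and
$i!\,\xi\bigl(\chH_i(\gamma)\bigr)=\tau_\gamma(a^i)$.
\end{lemma}

\begin{proof}
By (A1), $\at^S_{\cF\otimes\pi^*V}=\at^S_\cF\otimes1$ for $V\in D^b(M)$.
Naturality of $\at^S$ for the morphism $a:\cF\to\cF\otimes\pi^*\Omega_M[1]$
therefore says that $a$ commutes with $\at^S_\cF$, and hence with $b$. Now (A2)
gives $\ch(\overline\cF)=\tr e^{a+b}=\tr(e^ae^b)$. If $\gamma\in H^{p,q}(S)$, only
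terms of form degree $2-p$ along $S$ contribute to $\int_S(\,\cdot\,)\gamma$. So
both sides of the second formula equal $\int_S\tr(a^ib^{2-p})\,\gamma/(2-p)!$.
\end{proof}

Let $\lambda,\rho:\fg\to\sEnd(\fg)$ be left and right multiplication, and put
\[
\Phi_k=\sum_{i+j=k}\rho(a)^i\lambda(a)^j\in A_M(\sEnd\,\fg).
\]
This is the operator $x\mapsto\sum_{i+j=k}a^jxa^i$. It is zero for $k=-1$.

\begin{lemma}\label{trace}
$\Tr\Phi_k=\xi(T_k)$.
\end{lemma}

\begin{proof}
We use two copies of $M$ in order to keep left and right multiplication apart.
Since $H^1(S)=0$, we have $c_1(\cF)/r=u+w$ with $u\in H^{1,1}(M)$ and
$w\in H^{1,1}(S)$, and so $\at^M_\cF=a+u$. Subscripts $1,2$ will denote pull-back
along the two projections $M\times M\to M$. Put
\[
K=R\pi_*\sHom(\cF_1,\cF_2)\in D^b(M\times M).
\]
Let $\rho_1,\lambda_2\in A_{M\times M}(\sEnd\,K)$ be pre-composition with $a_1$
and post-composition with $a_2$. They commute, and
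$\at_K=\lambda_2-\rho_1+u_2-u_1$ by (A1) and (A3). By (A2),
Grothendieck--Riemann--Roch and Lemma \ref{desc},
\begin{align*}
\Tr(e^{-\rho_1}e^{\lambda_2})=e^{u_1-u_2}\ch(K)
&=e^{u_1-u_2}\int_S\ch(\cF_1^\vee)\ch(\cF_2)\,\td_S\\
&=\int_S\tr(e^{-a_1}e^{-b_1})\tr(e^{a_2}e^{b_2})\,\td_S ,
\end{align*}
where the factors $e^{-w}$ and $e^{w}$ have cancelled. Take the part of form
degree $i$ along the first copy of $M$ and $j$ along the second, and restrict it
to the diagonal. By base change, $K,\rho_1,\lambda_2$ restrict to
$\fg,\rho(a),\lambda(a)$. After cancelling $(-1)^i/(i!\,j!)$ we obtain
\begin{align*}
\Tr\bigl(\rho(a)^i\lambda(a)^j\bigr)
&=\int_S\tr(a^ie^{-b})\tr(a^je^b)\,\td_S\\
&=\sum_s\int_S\tr(a^ie^{-b})\,\gamma_s^L\cdot\int_S\tr(a^je^{b})\,\gamma_s^R\\
&=\sum_s(-1)^{2-p_s}\,\tau_{\gamma^L_s}(a^i)\,\tau_{\gamma^R_s}(a^j).
\end{align*}
The last step holds because only the power $b^{2-p_s}$ pairs with $\gamma_s^L$.
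Now sum over $i+j=k$ and apply Lemma \ref{desc}.
\end{proof}

\subsection{Twisted universal sheaves}
Both lemmas remain true if $\cF$ is twisted by a Brauer class of $M$. Such a class
is torsion, so we may represent it by a cocycle of roots of unity. Taking jets
commutes with constant scalars, so sheaves twisted by this cocycle have Atiyah
classes satisfying (A1). The complex $\cE$ is untwisted, and $\fg,a,b,\tau_\gamma$
are defined as before.

Choose a Severi--Brauer variety $M'\to M$ on which the Brauer class vanishes. The
pull-back of $\cF$ is $\cF'\otimes\pi^*N$, with $\cF'$ untwisted and $N$ a twisted
line bundle on $M'$. Tensoring with $N$ adds a scalar to the Atiyah class, so
$\cE,\fg,a,b$ and $\ch(\overline\cF)$ pull back to the corresponding objects for
$\cF'$. The two lemmas are identities in the cohomology of $M\times S$ and of $M$,
and pull-back along $M'\to M$ is injective on cohomology. They therefore follow
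from the untwisted case, applied to $\cF'$.

\section{Positive rank Virasoro constraints}\label{sec:proof}

We return to $M=M_H(v)$ and its universal sheaf, and write $A$ for $A_M$.

\subsection{Integration by parts}
Put $\ft=T_M[-1]$, so that $\Lambda_M=\Sym(\ft^\vee)$. We regard $A(V)$ as the
space of polynomial functions on $\ft$ with values in $V$. To differentiate them,
let
\[
\dd:\Lambda_M\to\Lambda_M\otimes\ft^\vee
\]
be the $\cO_M$-linear derivation with $\dd\ell=1\otimes\ell$ for
$\ell\in\ft^\vee$. This is a map of graded vector bundles; it is not the de Rham
differential. Tensoring it with $V$ gives
\[
\dd:A(V)\to A(\sHom(\ft,V)).
\]
By construction, this map lowers the form degree by one, commutes with all
morphisms $V\to W$ of even degree, and obeys the Leibniz rule for all pairings
$V\otimes W\to U$. It sends a linear function
$\ell\in H^0(M,\ft^\vee\otimes V)$ to the morphism $\ell:\ft\to V$, in form degree
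zero.

A \emph{vector field} is an element $X\in A(\ft)$. It acts on each $A(V)$ by
$\partial_Xf=(\dd f)(X)$, and its divergence is $\dv X=\Tr(\dd X)\in A$.

\begin{lemma}\label{parts}
For $f\in A$ and $X\in A(\ft)$ we have $\partial_Xf+f\dv X=\dv(fX)$, and the
integral of this class over $M$ is zero.
\end{lemma}

\begin{proof}
The Leibniz rule gives $\dd(fX)=\dd f\otimes X+f\,\dd X$ in
$A(\ft^\vee\otimes\ft)$. Applying the evaluation map gives the identity. Let
$m=\dim M$. Since $\Omega_M^{m+1}=0$, the vector field $fX$ has no component of
form degree $m+1$. Hence $\dv(fX)$ has no component of form degree $m$, and in
particular none in $H^{m,m}(M)$.
\end{proof}

\subsection{The Virasoro vector fields}
Let $\fz=R\pi_*\cO_{M\times S}=\cO_M\otimes H^{0,*}(S)$. It is a central
subalgebra of $\fg$, with basis $\delta_1,\delta_2$. The trace $\tr:\fg\to\fz$ is
$\fz$-linear and restricts to multiplication by $r$ on $\fz$. Hence
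\[
\fg=\fz\oplus\fg_0,
\]
where $\fg_0$ is the traceless part, and the projection to $\fg_0$ is
$x\mapsto x-\frac1r\tr x$. For $x\in A(\fg)$ the definition of $\tau_\gamma$ gives
\begin{equation}\label{tau}
\tr x=\sum_t\tau_{\delta_t^\vee}(x)\,\delta_t,\qquad
\tau_\gamma(\delta_tx)=\tau_{\delta_t\gamma}(x).
\end{equation}
For the first formula, note that $\delta_t^\vee$ has type $(2,*)$, so that only
the term $1$ of $e^b$ contributes to $\tau_{\delta_t^\vee}$.

The next lemma is the only place where we use that $M$ is a moduli space.

\begin{lemma}\label{ks}
The class $a$, regarded as a morphism $\ft\to\fg$, is an isomorphism onto $\fg_0$.
\end{lemma}

\begin{proof}
As $\tr a=0$, the morphism factors through $\fg_0$. Both $\ft$ and $\fg_0$ are
perfect, so it suffices to check the derived fibre at each point $[G]\in M$. The
fibre of $\fg_0$ has cohomology $\Ext^*(G,G)_0$. This vanishes in degree $0$ by
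stability and in degree $2$ by Serre duality. In degree $1$ it equals
$\Ext^1(G,G)$, because $H^1(\cO_S)=0$. For the same reason $a$ and $\at^M_\cF$
induce the same map $T_{[G]}M\to\Ext^1(G,G)$. Up to our non-zero constant, this is
the Kodaira--Spencer map of the universal family, which is an isomorphism
\cite[\S\S10.1--10.2]{HL}.
\end{proof}

From now on we identify $\ft$ with $\fg_0$ by means of $a$. Then $\dd a$ is the
inclusion $\fg_0\to\fg$, and $\partial_Xa=X$ for every vector field $X$. For
$k\geq-1$ define the vector field
\[
X_k=a^{k+1}-\tfrac1r\tr(a^{k+1})\in A(\fg_0).
\]

\begin{proposition}\label{key}
With $R'_k$ and $T'_k$ as in \eqref{split}, we have
\begin{enumerate}
\item[$\mathrm{(i)}$] $\partial_{X_k}\xi(D)=\xi(R_k'D)$ for all $D\in\DS$,
\item[$\mathrm{(ii)}$] $\dv X_k=\xi(T_k')$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Both $\partial_{X_k}$ and $R'_k$ are derivations, so we may take
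$D=\chH_i(\gamma)$. If $i=0$, then $\xi(D)$ has form degree zero and both sides
vanish. Let $i\geq1$. Since $X_k$ commutes with $a$, the Leibniz rule and
\eqref{tau} give
\[
\partial_{X_k}(a^i)=i\,a^{i-1}X_k
=i\,a^{i+k}-\frac ir\sum_t\tau_{\delta_t^\vee}(a^{k+1})\,\delta_t\,a^{i-1}.
\]
Apply $\tau_\gamma/i!$, which is $A$-linear and commutes with $\partial_{X_k}$
because it is induced by morphisms in $D^b(M)$. By Lemma \ref{desc} and
\eqref{tau},
\[
\partial_{X_k}\xi\bigl(\chH_i(\gamma)\bigr)
=\xi\Bigl(\frac{(i+k)!}{(i-1)!}\,\chH_{i+k}(\gamma)
-\frac{(k+1)!}{r}\sum_t\chH_{k+1}(\delta_t^\vee)\,\chH_{i-1}(\delta_t\gamma)\Bigr).
\]
The right side is $\xi(R_k'\chH_i(\gamma))$.

(ii) For $k=-1$ both $X_k$ and $T_k'$ are zero, so let $k\geq0$. By the Leibniz
rule, $\dd(a^{k+1})$ is the restriction of $\Phi_k$ to $\fg_0$. Hence $\dd X_k$ is
the diagonal block $\fg_0\to\fg_0$ of $\Phi_k$ for the decomposition
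$\fg=\fz\oplus\fg_0$. Since $\fz$ is central, the other diagonal block is
\[
\fz\to\fz,\qquad z\mapsto\tfrac1r\tr(\Phi_kz)=\tfrac{k+1}{r}\tr(a^k)\,z .
\]
Multiplication by $\delta_1$ on $\fz$ has trace $\chi(\cO_S)=2$, and
multiplication by $\delta_2$ has trace $0$. By \eqref{tau}, this block therefore
has trace $\frac{2(k+1)}{r}\tau_\pt(a^k)$. Lemmas \ref{desc} and \ref{trace} now
give
\[
\dv X_k=\Tr\Phi_k-\frac{2(k+1)}{r}\,\tau_\pt(a^k)
=\xi\Bigl(T_k-\frac{2\,(k+1)!}{r}\,\chH_k(\pt)\Bigr)=\xi(T'_k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The class $\xi(D)$ lies in $A$, since $S$ has only even cohomology. By
\eqref{split} and Proposition \ref{key},
\[
\xi(\cL_kD)=\partial_{X_k}\xi(D)+\xi(D)\dv X_k .
\]
This integrates to zero by Lemma \ref{parts}.
\end{proof}

\begin{remark}
Two cases give a check on the signs. For $k=0$, the field $X_0=a$ is the Euler
vector field. It multiplies a class by its form degree, and its divergence is the
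rank $-\dim M$ of $T_M[-1]$. This agrees with $\xi(T'_0)=\chi(G,G)-2$ for
$[G]\in M$. For $M=S$ and $\cF=I_\Delta$, the field $X_2$ has form degree $3$ and
so vanishes. From $\ch(I_\Delta)=1-[\Delta]+2\,\pt\otimes\pt$ one finds
$\xi(T_2)=-12\,\pt$ and $\xi(\chH_2(\pt))=-\pt$, so that $\xi(T_2')=0$ as
predicted.
\end{remark}

\begin{remark}
The K3 condition was used only to ensure that $H^1(\cO_S)=0$ and that
$\Ext^2(G,G)_0=0$ for all $[G]\in M$. The proof applies to every projective moduli
space of stable sheaves of positive rank on a smooth projective surface with these
two properties. One lets $\delta_t$ run through a basis of $H^{0,*}(S)$ and
replaces the factor $2$ in \eqref{split} by $\chi(\cO_S)$. In particular it also
reproves the constraints of \cite{Mor} for Hilbert schemes of points.
\end{remark}

\end{document}
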